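\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\rr}{\operatorname{rr}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Real rank of corners and matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how the real rank of an arbitrary C*-algebra $A$ can be read off from any full corner $pAp$ together with the skew corner $(1-p)Ap$. Here $A$ need not be unital, and $p$ may be a multiplier. It follows that $\rr(A)\le \rr(pAp)$, the real rank counterpart of the stable rank inequality of Blackadar and of Ara and Goodearl. It also follows that the Beggs--Evans formula for matrices over commutative C*-algebras has an exact noncommutative form. For unital $A$ this says that $\rr(M_n(A))\le m$ if and only if every tuple of $m+1$ self-adjoint and $(n-1)m$ arbitrary elements of $A$ is a limit of left unimodular tuples of the same kind. We deduce optimal linear bounds between the real ranks of Morita equivalent unital C*-algebras.
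\end{abstract}

\maketitle

\section*{Introduction}

Two of the basic noncommutative analogs of covering dimension are the stable rank $\sr(A)$ and the real rank $\rr(A)$. The first was brought into C*-algebra theory by Rieffel \cite{Rie}, and it agrees with Bass's ring-theoretic invariant \cite{HV}. The second was introduced by Brown and Pedersen \cite{BP}. Neither is a Morita invariant. For the stable rank, two theorems control the failure of invariance. One is Vaserstein's formula \cite{Va} for the stable rank of a matrix ring. The other is the inequality $\sr(A)\le\sr(pAp)$ for full corners, proved by Blackadar \cite[Theorem 4.5]{Bl} for unital C*-algebras and by Ara and Goodearl \cite[Theorem 7]{AG} for all unital rings.

Much less is known about the real rank; see \cite{Th} for an account of the scarcity of general methods. Real rank zero is a Morita invariant \cite{BP}. For a compact Hausdorff space $X$, Beggs and Evans \cite[Corollary 3.2]{BE} found that
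\[
\rr\bigl(M_n(C(X))\bigr)=\Bigl\lceil \frac{\dim X}{2n-1}\Bigr\rceil ,
\]
and Brown \cite{Br} carried such computations over to large classes of CCR algebras. The closest earlier work on general C*-algebras known to us is that of Sudo \cite{Su}, who studied estimates for the real rank in terms of corners. One should not expect a literal copy of Vaserstein's formula, because $\rr(M_n(A))$ is not a function of $n$ and $\rr(A)$. For instance, $C([0,1]^3)$ and $M_2(C([0,1]^9))$ both have real rank $3$, while their $2\times2$ matrix algebras have real ranks $1$ and $2$.

In this paper we obtain real rank counterparts of both theorems, for all C*-algebras. Suppose for simplicity that $A$ is unital and that $p\in A$ is a full projection. We prove that $\rr(A)\le m$ if and only if the tuples
\[
(h_0,\dots,h_m,x_1,\dots,x_m),\qquad h_j\in (pAp)_\sa,\quad x_j\in (1-p)Ap,
\]
for which $\sum h_j^2+\sum x_j^*x_j$ is invertible in $pAp$ are dense among all such tuples. In particular, $\rr(A)\le\rr(pAp)$ (Theorem 7). For matrix algebras, this gives the criterion stated in the abstract (Theorem 8). When $A=C(X)$, the tuples in that criterion are the maps from $X$ to $\mathbb R^{(2n-1)m+1}$, so the Beggs--Evans formula is an immediate special case. In general we obtain
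\[
\Bigl\lceil \frac{\rr(A)}{2n-1}\Bigr\rceil\le \rr(M_n(A))\le
\min\Bigl\{\rr(A),\ \Bigl\lceil \frac{2\sr(A)-1}{2n-1}\Bigr\rceil\Bigr\},
\]
together with bounds for Morita equivalent algebras (Theorem 10).

The plan of adding and cancelling summands in rectangular corners comes from \cite{Bl} and \cite{AG}, and Schur complements were used for real rank zero in \cite{BP}. The proofs for stable rank depend on row operations, which destroy self-adjointness. Moreover, one cannot move a column of a self-adjoint matrix without moving the matching row, and so disturbing columns that have already been treated. Our substitute is a nonlinear change of variables (Proposition 4), which is shown to be an open map by a positivity argument.

One natural question is not settled here. We do not know whether $\rr(M_n(A))\le\lceil \rr(A)/n\rceil$ in general. When $\sr(A)=\infty$, we do not even know whether finiteness of $\rr(A)$ forces $\rr(M_n(A))\le1$ for large $n$. Theorem 8 reduces both questions to questions about tuples in $A$ itself.

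\section*{Real rank and skew corners}

Fix a C*-algebra $A$ and let $B$ be its multiplier algebra. Recall that for unital $A$, we have $\rr(A)\le m$ when the tuples $(h_0,\dots,h_m)$ with $\sum h_j^2$ invertible are dense in $(A_\sa)^{m+1}$. We have $\sr(A)\le s$ when the tuples $(x_1,\dots,x_s)$ with $\sum x_j^*x_j$ invertible are dense in $A^s$. The ranks of a nonunital algebra are those of its unitization.

By a \emph{module} we mean a Hilbert $B$-module $E=eB^l$, where $e\in M_l(B)$ is a projection. We write $E\lesssim F$ if $E$ is isomorphic to a direct summand of $F$. The module maps $E\to F$ are rectangular matrices over $B$. They form a space $\LL(E,F)$, and $\II(E,F)$ denotes the closed subspace of those with entries in $A$. Thus $\II(E)=\II(E,E)$ is an essential ideal in the unital C*-algebra $\LL(E)=\LL(E,E)$. We write just $\II$ when the modules are clear. If $A$ is unital then $\II=\LL$, and all conditions below concerning membership in $\II$ are vacuous. Maps into a direct sum are regarded as columns, although we usually print them as tuples.

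We shall use some standard facts about a map $H\in\LL(E,F)$. It is left invertible if and only if $H^*H$ is invertible, and this is an open condition. By the GNS construction, it is left invertible if and only if it becomes injective in every unital Hilbert space representation of $B$. In that case its range has an orthogonal complement, denoted $\coker H$. The isomorphism class of $\coker H$ is unchanged when $H$ is multiplied by an invertible map, and it is constant along norm continuous paths of left invertible maps.

A self-adjoint element $h\in\LL(E)$ will be called \emph{admissible} if $h-g\in\II(E)$ for some positive invertible $g\in\LL(E)$. If $h$ is admissible and $f$ is left invertible, then $f^*hf$ is admissible. To \emph{perturb} a map always means to add an element of $\II$ to it, and self-adjoint variables are required to remain self-adjoint.

\begin{definition}
Let $E$ and $Q$ be modules and $m\ge0$. An \emph{$m$-system} on $(E,Q)$ is a column
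\[
(h_0,h_1,\dots,h_m,x)\in\LL(E,E^{m+1}\oplus Q)
\]
in which $h_0$ is admissible, $h_1,\dots,h_m\in\II(E)_\sa$, and $x\in\II(E,Q)$. We say that $P_m(E,Q)$ holds if every $m$-system on $(E,Q)$ can be made left invertible by an arbitrarily small perturbation.
\end{definition}

It is enough to test $P_m(E,Q)$ on systems with $h_0\in1+\II(E)$. Indeed, replacing each $h_j$ by $g^{-1/2}h_jg^{-1/2}$ and $x$ by $xg^{-1/2}$ does not affect left invertibility.

\begin{lemma}
Let $E,Q,Q'$ be modules.

{\rm (a)} $P_m(E,0)$ holds if and only if $\rr(\II(E))\le m$.

{\rm (b)} If $m\le m'$ and $Q\lesssim Q'$, then $P_m(E,Q)$ implies $P_{m'}(E,Q')$.

{\rm (c)} $P_m(E,E\oplus Q)$ implies $P_{m+2}(E,Q)$.
\end{lemma}

\begin{proof}
(a) If $\II(E)$ is unital, it equals $\LL(E)$ and there is nothing to prove. Otherwise its unitization is $\mathbb C1+\II(E)$. The group $GL_{m+1}(\mathbb R)$ acts on self-adjoint $(m+1)$-tuples, preserving left invertibility. The tuples with nonzero scalar part are dense, and each is carried by this group to one with scalar part $(1,0,\dots,0)$. Hence $P_m(E,0)$ implies $\rr(\II(E))\le m$. Conversely, if a tuple with scalar part $(1,0,\dots,0)$ is close to a left invertible self-adjoint tuple, then a matrix close to the identity moves the scalar part of the latter back to $(1,0,\dots,0)$.

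(b) A column is left invertible as soon as some part of it is.

(c) Regard $h_{m+1}+ih_{m+2}$ as a single element of $\II(E)$.
\end{proof}

Next we remove a summand from the source of a system. Each of the entries $h_1,\dots,h_m$ then contributes one unrestricted entry.

\begin{lemma}
$P_m(E\oplus F,Q)$ implies $P_m(E,F^m\oplus Q)$.
\end{lemma}

\begin{proof}
Let $(h_0,\dots,h_m,b_1,\dots,b_m,x)$ be an $m$-system on $(E,F^m\oplus Q)$. Then
\[
H_0=\begin{bmatrix}h_0&0\\0&1\end{bmatrix},\qquad
H_j=\begin{bmatrix}h_j&b_j^*\\b_j&0\end{bmatrix}\ \ (1\le j\le m),\qquad
X=\begin{bmatrix}x&0\end{bmatrix}
\]
is an $m$-system on $(E\oplus F,Q)$. Take a small left invertible perturbation $(H_0',\dots,H_m',X')$, and let $\iota$ be the inclusion of $F$. The lower right entry of $H_0'$ is close to $1$. So there is a small $\gamma\in\II(E,F)$ such that the column $f=(1,\gamma)$ satisfies $\iota^*H_0'f=0$. Since $[\,f\ \ \iota\,]$ is invertible, the column with entries
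\[
f^*H_j'f\ \ (0\le j\le m),\qquad \iota^*H_j'f\ \ (1\le j\le m),\qquad X'f
\]
is left invertible. It is a small perturbation of the given system.
\end{proof}

The following lemma allows $P_m$ to be used after a nonlinear change of variables. Its point is that the derivative needs to be computed only modulo left multiples of the column under study. Write
\[
\mathcal T=(\II(E)_\sa)^{m+1}\times\II(E,Q)
\]
for the real Banach space of perturbations of an $m$-system on $(E,Q)$.

\begin{lemma}
Assume $P_m(E,Q)$. Let $V$ be a real Banach space and $G$ a module. Let $S$ and $\Phi$ be continuously differentiable maps from a neighborhood of $0$ in $V$ to $\LL(E,G)$ and $\LL(E,E^{m+1}\oplus Q)$, respectively. Suppose that
\begin{enumerate}
\item $\Phi(0)$ is an $m$-system, and $\Phi(\omega)-\Phi(0)\in\mathcal T$ for all $\omega$;
\item $\Phi(\omega)$ is a left multiple of $S(\omega)$ for all $\omega$;
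\item every $\sigma\in\mathcal T$ has the form $\Phi'(0)v+TS(0)$ with $v\in V$ and $T\in\II$.
\end{enumerate}
Then $S(\omega)$ is left invertible for some arbitrarily small $\omega$.
\end{lemma}

\begin{proof}
Introduce further variables $X_0,\dots,X_m\in\II(G)_\sa$ and $X\in\II(G,Q)$, and set
\[
\Psi=\Phi(\omega)+\bigl(S(\omega)^*X_0S(\omega),\dots,S(\omega)^*X_mS(\omega),\,XS(\omega)\bigr).
\]
This map takes values in $\Phi(0)+\mathcal T$. We claim that its derivative $\Lambda$ at the origin maps onto $\mathcal T$.

Abbreviate $S(0)$ to $S$. The pairs $(v,T)$ with $\Phi'(0)v+TS\in\mathcal T$ form a Banach space. By the open mapping theorem there is a constant $C>0$ such that in (3) we can arrange $\|v\|,\|T\|\le C\|\sigma\|$. The first $m+1$ entries $\Delta_j=T_jS$ of $TS$ lie in $\II(E)_\sa$. Put $\delta=1/(2C)$ and
\[
u=S^*S(S^*S+\delta^2)^{-1}=\ell S,\qquad\text{where }\ell=(S^*S+\delta^2)^{-1}S^* .
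\]
Then $0\le u\le1$ and $\|S(1-u)\|\le\delta/2$. Hence $X_j=\ell^*\Delta_j\ell$ satisfies
\[
\|\Delta_j-S^*X_jS\|=\|\Delta_j-u\Delta_ju\|\le2\|\Delta_j(1-u)\|\le\delta\|T_j\|\le\tfrac12\|\sigma\|.
\]
Take for $X$ the last entry of $T$, and use the maximum norm on $\mathcal T$. We have found a vector, of norm at most a constant times $\|\sigma\|$, whose image under $\Lambda$ is within $\frac12\|\sigma\|$ of $\sigma$. Iterating and summing a geometric series proves the claim.

By Graves's theorem \cite{Gr}, a continuously differentiable map of Banach spaces with surjective derivative at a point carries each neighborhood of that point onto a neighborhood of its image. Since $P_m(E,Q)$ holds, $\Psi$ takes left invertible values arbitrarily near the origin. Such a value is a left multiple of the corresponding $S(\omega)$, which is therefore left invertible.
\end{proof}

\section*{The main results}

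Our aim is to reverse Lemma 2 when $E$ is full. The proposition below extends left invertibility across one additional summand. It will be applied in two different ways, and this accounts for its generality.

Let $U,E,F,R$ be modules, and put $W=U\oplus E$ and $Z=F^m\oplus R$. Denote by $\iota\colon U\to W$ and $\kappa_1,\dots,\kappa_m\colon F\to Z$ the inclusions. By a \emph{section} we mean a column $f=(\gamma,1)\in\LL(E,W)$. Fix $\pi\in\LL(W,F)$. We consider data consisting of
\[
h\in\LL(W)\text{ admissible},\qquad k_1,\dots,k_m\in\II(F)_\sa,\qquad x\in\II(W,R),
\]
and we associate with them the column $y=(k_1\pi,\dots,k_m\pi,x)\in\II(W,Z)$.

\begin{proposition}
In this situation, let $Q$ be a module such that $P_m(E,Q)$ holds. Assume that
\begin{enumerate}
\item the column $(\iota^*h\iota,\,y\iota)$ is left invertible;
\item for each section $f$ there are $T_1,\dots,T_m\in\LL(E,Z)$ such that the row
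\[
r=[\,r_1\ \cdots\ r_m\,]\in\LL(E^m,Z),\qquad r_j=\kappa_j\pi f+T_j\,f^*hf,
\]
is left invertible and $\coker r\cong Q$.
\end{enumerate}
Then $(h,y)$ can be made left invertible by arbitrarily small perturbations of $h,k_1,\dots,k_m,x$.
\end{proposition}

When $m=0$, condition (2) just says that $R\cong Q$.

\begin{proof}
Let $V$ be the real Banach space of perturbations of $(h,k_1,\dots,k_m,x)$. We construct maps $S$ and $\Phi$ as in Lemma 3. The symbols
\[
a=\iota^*h\iota,\qquad y_0=y\iota,\qquad Y=(a,y_0)\in\LL(U,U\oplus Z)
\]
always refer to the unperturbed data.

\smallskip
\emph{Step 1: The column $S$.} For variable data, put $H=(\iota^*h,y)\in\LL(W,U\oplus Z)$. At the origin of $V$, the map $Y^*H\iota$ equals $Y^*Y$, which is invertible. So near the origin there is a unique section $f$ with
\[
Y^*Hf=0.\tag{$*$}
\]
It depends smoothly on the data and is constant modulo $\II$. Set
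\[
d=f^*hf,\qquad b=\iota^*hf,\qquad w=yf,\qquad z=Hf=(b,w),\qquad S=(d,b,w).
\]
Here $d$ is admissible and $w\in\II$. Also $b\in\II$, because $ab+y_0^*w=0$ and $a$ is invertible modulo $\II$.

If $S$ is left invertible, then so is $(h,y)$. Indeed, suppose that in some representation $(h,y)$ annihilates a vector, which we write as $\iota\xi+f\eta$. Applying $Y^*H$ gives $\xi=0$. Then $S\eta=0$, and so $\eta=0$.

\smallskip
\emph{Step 2: A decomposition of $U\oplus Z$.} In this step everything is evaluated at the origin. Choose $T_j$ and $r$ as in (2) for our section $f$. Define $\Theta_j\in\LL(E\oplus U\oplus Z,U)$ to be the row
\[
\Theta_j=[\,y_0^*T_j\ \ \ 0\ \ \ \iota^*\pi^*\kappa_j^*\,].
\]
Since $y_0^*\kappa_j\pi f=\iota^*\pi^*k_j\pi f=\iota^*\pi^*\kappa_j^*w$, we have $\Theta_jS=y_0^*r_j$.

For real $t$, let $r(t)$ be the row with entries $r_j-it\,\kappa_j\pi\iota b$. Choose $t_0>0$ so small that the real part of $r^*r(t)$ is positive and invertible for $0\le t\le t_0$. Consider
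\[
N(t,\tau)=\begin{bmatrix}a-i\tau& it\,y_0^*r\\ y_0& r(t)\end{bmatrix}
\in\LL(U\oplus E^m,\,U\oplus Z).
\]
We claim that $N(t,\tau)$ is left invertible whenever $0\le t\le t_0$, $\tau\ge0$, and $(t,\tau)\ne(0,0)$. Suppose it annihilates $(\xi,\eta)$ in some representation. The second row gives $y_0\xi=-r(t)\eta$. Pairing the first row with $\xi$, we obtain
\[
\langle a\xi,\xi\rangle-i\tau\|\xi\|^2-it\,\langle r\eta,r(t)\eta\rangle=0 .
\]
The imaginary part of this equation says that
\[
\tau\|\xi\|^2+t\operatorname{Re}\langle r\eta,r(t)\eta\rangle=0.
\]
If $t>0$, then $\eta=0$ and $\tau\xi=0$, so $Y\xi=0$ and $\xi=0$. If $t=0$, then $\xi=0$, so $r\eta=0$ and $\eta=0$. This proves the claim.

As $a-i$ is invertible, $\coker N(0,1)\cong\coker r\cong Q$. By homotopy, $\coker N(t_0,0)\cong Q$ as well. Write $N(t_0,0)=[\,Y\ \ q_1\ \cdots\ q_m\,]$, so that
\[
q_j=\bigl(it_0\Theta_jS,\ \ r_j-it_0\,\kappa_j\pi\iota b\bigr)\in\LL(E,U\oplus Z).
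\]
We conclude that there is $\rho\in\LL(Q,U\oplus Z)$ for which
\[
[\,Y\ \ q_1\ \cdots\ q_m\ \ \rho\,]\quad\text{is invertible.}\tag{$\dagger$}
\]

\smallskip
\emph{Step 3: The map $\Phi$.} Keep $T_j$, $\Theta_j$, $\rho$ fixed, and let $k_j,f,d,b,w,z,S$ vary with the data. Put $\Phi=(d,s_1,\dots,s_m,\rho^*z)$, where
\[
s_j=f^*\pi^*k_j\pi f+dT_j^*w+w^*T_jd+it_0\bigl(b^*\Theta_jS-S^*\Theta_j^*b\bigr).
\]
Each $s_j$ lies in $\II(E)_\sa$. Its first term equals $(\kappa_j\pi f)^*w$, so every term is a left multiple of $S$. Thus conditions (1) and (2) of Lemma 3 hold.

Let a dot denote the derivative at the origin in a direction $(\dot h,\dot k_1,\dots,\dot k_m,\dot x)\in V$, and let undotted symbols now denote values at the origin. All dotted quantities lie in $\II$. Write $\equiv$ for equality modulo maps of the form $TS$ with $T\in\II$. When we differentiate $s_j$, we may discard every term whose rightmost factor is an undotted $d$, $b$, $w$ or $S$. This leaves
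\[
\dot s_j\equiv(\kappa_j\pi f)^*\dot w+dT_j^*\dot w+w^*T_j\dot d
+it_0\bigl(b^*\Theta_j\dot S-S^*\Theta_j^*\dot b\bigr).
\]
Substituting $\Theta_j\dot S=y_0^*T_j\dot d+\iota^*\pi^*\kappa_j^*\dot w$, we find that
\[
\dot s_j\equiv q_j^*\dot z+e_j\dot d,\qquad\text{where } e_j=(w^*+it_0\,b^*y_0^*)T_j.\tag{$\ddagger$}
\]

\smallskip
\emph{Step 4: Condition {\rm(3)} of Lemma {\rm3}.} Let $(\sigma_0,\dots,\sigma_m,\chi)\in\mathcal T$. By $(\dagger)$ there is $D\in\II(E,U\oplus Z)$ such that
\[
Y^*D=0,\qquad q_j^*D=\sigma_j-e_j\sigma_0\ \ (1\le j\le m),\qquad \rho^*D=\chi .
\]
Write $D=(D_U,D_1,\dots,D_m,D_R)$ according to the decomposition $U\oplus F^m\oplus R$. We look for a direction in $V$ with $\dot Hf\equiv D$ and $f^*\dot hf=\sigma_0$.

Since $[\,\iota\ \ f\,]$ is invertible, we can choose $\dot h\in\II(W)_\sa$ and $\dot x\in\II(W,R)$ with
\[
\iota^*\dot hf=D_U,\qquad f^*\dot hf=\sigma_0,\qquad \dot xf=D_R.
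\]
Now let $1\le j\le m$. Both $q_j-(0,\kappa_j\pi f)$ and $e_j^*$ are left multiples of $S$. Hence the equation $D^*q_j=\sigma_j-\sigma_0e_j^*$ yields $D_j^*\pi f\equiv\sigma_j$. Because $r_j$ is left invertible, there are $c\in\LL(F,E)$ and $c'\in\LL(E)$ with $c\pi f+c'd=1$. Set
\[
\dot k_j=D_jc+c^*D_j^*-c^*\sigma_jc\in\II(F)_\sa .
\]
Then $\dot k_j\pi f\equiv D_j+c^*\sigma_j-c^*\sigma_j=D_j$. Altogether, $\dot Hf\equiv D$.

We have $\dot f=\iota\dot\gamma$, and differentiating $(*)$ gives $Y^*Y\dot\gamma=-Y^*\dot Hf\equiv-Y^*D=0$. So $\dot f\equiv0$, and therefore
\[
\dot z=\dot Hf+H\dot f\equiv D,\qquad
\dot d=\dot\gamma^*b+f^*\dot hf+f^*h\dot f\equiv\sigma_0 .
\]
Now $(\ddagger)$ gives $\dot s_j\equiv\sigma_j$, and also $\rho^*\dot z\equiv\chi$. Lemma 3 therefore applies, and Step 1 completes the proof.
\end{proof}

Call a module $E$ \emph{full} if the products in $\II(E,B)\,\II(B,E)$ span a dense subspace of $A$. For a projection $p\in B$, the module $pB$ is full exactly when $ApA$ spans a dense subspace of $A$. In that case $p$ and the corner $pAp$ are also called full.

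\begin{proposition}
If $E$ is full, then $P_m(E,F^m\oplus Q)$ implies $P_m(F,E^m\oplus Q)$.
\end{proposition}

\begin{proof}
Put $R=E^m\oplus Q$, and let $(k_0,k_1,\dots,k_m,x_0)$ be an $m$-system on $(F,R)$. Write $k_0=g+a$, with $g$ positive and invertible and $a\in\II(F)_\sa$. By fullness, $\II(F)$ has an approximate unit of positive contractions of the form $u=v^*v$, where $v\in\II(F,E^N)$ and $N$ varies. Choose $u$ with $\|a-uau\|<\|g^{-1}\|^{-1}$, and put $c=\|a\|^{1/2}v$. Since $uau\ge-\|a\|u=-c^*c$, the element $k_0+c^*c$ is positive and invertible.

Let $W_l=F\oplus E^l$ for $0\le l\le N$, and let $\pi$ denote the projection of any $W_l$ onto $F$. On $W_N$ define
\[
h=\begin{bmatrix}k_0+c^*c&c^*\\c&1\end{bmatrix},\qquad x=x_0\pi .
\]
Then $h$ is admissible. If we fix $M>\|k_0\|$, then $h+M\pi^*\pi$ is positive and invertible. All perturbations below are taken small enough to preserve this.

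Let $H_l$ be the column on $W_l$ consisting of the compression of $h$ to $W_l$, the maps $k_1\pi,\dots,k_m\pi$, and the restriction of $x$. We show by induction on $l$ that arbitrarily small perturbations of $h,k_1,\dots,k_m,x$ make $H_l$ left invertible. For $l=0$ the first entry $k_0+c^*c$ is already invertible.

Suppose that $H_{l-1}$ is left invertible. This is condition (1) of Proposition 4 for $U=W_{l-1}$ and $W=W_l$. For condition (2), let $T_j$ be the inclusion of the $j$-th copy of $E$ in $Z=F^m\oplus E^m\oplus Q$. Given a section $f$, put $d=f^*hf$. Then $r$ is the direct sum of $m$ copies of the column $(\pi f,d)\colon E\to F\oplus E$, followed by the inclusion of $(F\oplus E)^m$ in $Z$. An elementary row operation replaces the entry $d$ of this column by
\[
d+M(\pi f)^*\pi f=f^*(h+M\pi^*\pi)f,
\]
which is invertible. So $(\pi f,d)$ is left invertible with cokernel isomorphic to $F$. Consequently $r$ is left invertible and $\coker r\cong F^m\oplus Q$. Since $P_m(E,F^m\oplus Q)$ holds, Proposition 4 completes the induction step.

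We thus have a small perturbation $(h',k_1',\dots,k_m',x')$ for which $H_N$ is left invertible. The $E^N$ corner of $h'$ is close to $1$. Hence there is a column $\varphi=(1,\gamma)\colon F\to W_N$, with $\gamma\in\II$ close to $-c$, such that $h'\varphi=(k_0',0)$ for some $k_0'$. Here $k_0'=\varphi^*h'\varphi$ is a small self-adjoint perturbation of $k_0$. Composing $H_N$ with $\varphi$ shows that $(k_0',k_1',\dots,k_m',x'\varphi)$ is left invertible, and this is a small perturbation of the original system.
\end{proof}

\begin{theorem}
Let $E,F,Q$ be modules with $E$ full. Then $P_m(E\oplus F,Q)$ holds if and only if $P_m(E,F^m\oplus Q)$ holds.
\end{theorem}

\begin{proof}
One implication is Lemma 2. Assume $P_m(E,F^m\oplus Q)$, and let $(h_0,\dots,h_m,x)$ be an $m$-system on $(E\oplus F,Q)$. Let $\iota$ be the inclusion of $E$. After each of $h_1\iota,\dots,h_m\iota$ is split into its $E$ and $F$ components, the column
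\[
(\iota^*h_0\iota,\,h_1\iota,\dots,h_m\iota,\,x\iota)
\]
is an $m$-system on $(E,F^m\oplus Q)$. Each small perturbation of it is induced by a small perturbation of the given system, so we may assume that it is left invertible.

Now apply Proposition 4, with $(E,\,F,\,E\oplus F,\,Q)$ in the roles of $(U,E,F,R)$, and with $\pi=1$, $h=h_0$ and $k_j=h_j$. We have just arranged condition (1). Every section $f\colon F\to E\oplus F$ is left invertible with cokernel isomorphic to $E$. So condition (2) holds with $T_j=0$ and $\coker r\cong E^m\oplus Q$. Finally, $P_m(F,E^m\oplus Q)$ holds by Proposition 5. Hence the given system has arbitrarily small left invertible perturbations.
\end{proof}

\begin{theorem}
Let $A$ be any C*-algebra and $p$ a full projection in its multiplier algebra. Then $\rr(A)\le m$ if and only if, among the tuples $(h_0,\dots,h_m,x_1,\dots,x_m)$ with
\[
h_0-p,\ h_1,\dots,h_m\in(pAp)_\sa,\qquad x_1,\dots,x_m\in(1-p)Ap,
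\]
those for which $\sum h_j^2+\sum x_j^*x_j$ is invertible in $\mathbb Cp+pAp$ are dense. In particular,
\[
\rr(A)\le\rr(pAp).
\]
\end{theorem}

\begin{proof}
Take $E=pB$ and $F=(1-p)B$. The stated density is $P_m(E,F^m)$. By Theorem 6 it is equivalent to $P_m(B,0)$, that is, to $\rr(A)\le m$. If $\rr(pAp)\le m$, then $P_m(E,0)$ holds, and hence so does $P_m(E,F^m)$, by Lemma 1.
\end{proof}

The case of a matrix algebra deserves a separate statement. For $n=1$, the bound in terms of stable rank is the inequality $\rr(A)\le2\sr(A)-1$ of \cite{BP}.

\begin{theorem}
Let $A$ be any C*-algebra and $n\ge1$. Then $\rr(M_n(A))\le m$ if and only if the left invertible columns are dense among the columns
\[
(h_0,\dots,h_m,x_1,\dots,x_{(n-1)m}),\qquad h_0-1,\ h_1,\dots,h_m\in A_\sa,\quad x_j\in A.
\]
Consequently,
\[
\Bigl\lceil \frac{\rr(A)}{2n-1}\Bigr\rceil\le \rr(M_n(A))\le
\min\Bigl\{\rr(A),\ \Bigl\lceil \frac{2\sr(A)-1}{2n-1}\Bigr\rceil\Bigr\}.
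\]
\end{theorem}

\begin{proof}
By Theorem 6, $P_m(B^n,0)$ is equivalent to $P_m(B,B^{(n-1)m})$, and this is the first assertion. Applying Lemma 1(c) repeatedly, we see that the latter condition implies $P_{(2n-1)m}(B,0)$, which gives the lower bound. The upper bound $\rr(A)$ follows from Theorem 7.

Finally, suppose that $s=\sr(A)$ is finite and $(2n-1)m\ge2s-1$. Then $m\ge1$. Given a column as in the statement, group its self-adjoint entries as $h_0+ih_1,\ h_2+ih_3,\dots$. Together with the $x_j$, this gives
\[
\Bigl\lfloor\frac{m+1}2\Bigr\rfloor+(n-1)m\ge s
\]
elements with no self-adjointness constraint. The first lies in $1+A$ and the others lie in $A$. They can be made into a left invertible column by an arbitrarily small perturbation. (If $A$ is nonunital, approximate in the unitization and then restore the scalar parts with a complex matrix near the identity.) Therefore $\rr(M_n(A))\le m$.
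\end{proof}

When $A$ has small full projections, the factor $2n-1$ in the lower bound can essentially be replaced by $n$.

\begin{corollary}
Suppose that for every $N$, the multiplier algebra of $A$ contains $N$ pairwise orthogonal, equivalent, full projections. Then $\rr(A)\le n\cdot\rr(M_n(A))+1$ for all $n$.
\end{corollary}

\begin{proof}
Let $m=\rr(M_n(A))$ be finite. Write $B=E\oplus F$ with $E$ full and $E^{(n-1)m}\lesssim F$. Lemma 2 gives $P_m(E,Q)$ for
\[
Q=(F\oplus B^{n-1})^m\cong F^{nm}\oplus E^{(n-1)m}\lesssim F^{nm+1}.
\]
Thus $P_{nm+1}(E,F^{nm+1})$ holds by Lemma 1(b), and Theorem 6 yields $P_{nm+1}(B,0)$.
\end{proof}

We finish with the real rank version of \cite[Theorem 9]{AG}.

\begin{theorem}
Let $A$ and $C$ be Morita equivalent unital C*-algebras, and write $C\cong\LL(E)$ for a full, finitely generated projective Hilbert $A$-module $E$. If $E$ has $n$ generators, then
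\[
\rr(A)\le(2n-1)\rr(C).
\]
If $\sum_{j=1}^l\langle\xi_j,\xi_j\rangle$ is invertible in $A$ for some $\xi_1,\dots,\xi_l\in E$, then
\[
\rr(C)\le(2l-1)\rr(A).
\]
Neither factor can be lowered.
\end{theorem}

\begin{proof}
In the first case $E\lesssim A^n$, so $C$ is isomorphic to a full corner of $M_n(A)$. Theorems 8 and 7 give
\[
\rr(A)\le(2n-1)\rr(M_n(A))\le(2n-1)\rr(C).
\]
In the second case $A\lesssim E^l$, so $A$ is isomorphic to a full corner of $\LL(E^l)\cong M_l(C)$, and the same argument applies.

Equality holds in the first estimate for $A=C([0,1]^{2n-1})$ and $E=A^n$, since then $\rr(C)=1$ by Theorem 8. Exchanging the roles of the two algebras gives equality in the second.
\end{proof}

\end{document}
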